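\documentclass[11pt, leqno, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mc}{\mathcal}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\charac}{char}

\title{Ulrich bundles on Fermat hypersurfaces}
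\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Fermat hypersurface of degree $d$ and dimension $m$ over an algebraically closed field of characteristic not dividing $d$. The tensor product of matrix factorizations produces an Ulrich bundle of rank $d^{\lceil m/2\rceil-1}$ on $X$, and hence one of rank $d$ when $m$ is three or four. We show that in these two dimensions the rank need not grow with the degree: the Ulrich complexity of the Fermat threefold is exactly two, and that of the Fermat fourfold is at most four. In particular, every complex Fermat threefold is a linear Pfaffian. As a consequence we obtain Ulrich bundles of rank $(4d)^{\lceil m/4\rceil}/d$ in all dimensions, and of rank $(2d)^{\lceil m/4\rceil}/d$ when $d$ is three or four. For every $d\ge3$ this improves the tensor product bound by a factor exponential in $m$.
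\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $d\ge2$ be an integer and let $\kk$ be an algebraically closed field in which $d$ is invertible. For $m\ge1$ set
\[
f_m=x_0^d+x_1^d+\cdots+x_m^d .
\]
We regard the \textit{Fermat hypersurface} of degree $d$ and dimension $m$ as the $d$-fold branched cover $X_m=V(z^d-f_m)\subset\PP^{m+1}$ of $\PP^m$. This paper concerns the following invariant of $X_m$, which was introduced by Bl\"aser, Eisenbud, and Schreyer \cite{BES}.

\begin{defi}
Let $X\subset\PP^{m+1}$ be a smooth hypersurface. A non-zero vector bundle $E$ on $X$ is an \textit{Ulrich bundle} if, for some $N$, there is an exact sequence
\begin{equation}\label{eq:ulrich}
0\longrightarrow\mc O_{\PP^{m+1}}(-1)^N\longrightarrow\mc O_{\PP^{m+1}}^N\longrightarrow E\longrightarrow0 .
\end{equation}
The \textit{Ulrich complexity} $\uc(X)$ is the least rank of an Ulrich bundle on $X$.
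\end{defi}

Ulrich bundles exist on all smooth hypersurfaces by work of Backelin, Herzog, and Ulrich \cite{BH,HUB}, but the problem of determining $\uc(X)$ is open for most $X$. Their construction is a tensor product of matrix factorizations with $d$ factors (see also \cite{ST}), and it gives the following bound.

\begin{thm}[{\cite{BH}, \cite[Theorem 2.1]{BES}}]\label{thm:tensor}
If the equation of $X$ is a sum of $s\ge2$ products of $d$ linear forms, then $\uc(X)\le d^{s-2}$.
\end{thm}

Since $x^d+y^d$ is a product of linear forms, Theorem \ref{thm:tensor} yields
\begin{equation}\label{eq:classical}
\uc(X_m)\le d^{\lceil m/2\rceil-1}.
\end{equation}
The same bound comes from the classical representation of the generalized Clifford algebra of $f_m$ by matrices that commute up to a root of unity \cite{Morris,Childs}. It is an equality when $m\le2$ or $d=2$, and it is the best bound for arbitrary $d$ and $m$ that we know of in the literature.

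The first open dimension is therefore $m=3$, where \eqref{eq:classical} gives $\uc(X_3)\le d$. Over $\mathbb C$, Ulrich bundles of rank two exist on all smooth cubic threefolds \cite{Beauville}, on all smooth quartic threefolds \cite{BF}, and on the general quintic threefold, but not on the general threefold of degree $d\ge6$ \cite{Beauville}. In Section \ref{section:low} we determine $\uc(X_3)$ in every degree, and we determine $\uc(X_4)$ up to a factor of two.

\begin{thmx}\label{thm:A}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item The Fermat threefold of degree $d$ has Ulrich complexity $2$. If $\charac\kk\ne2$, its equation is the Pfaffian of a skew-symmetric $2d\times2d$ matrix of linear forms.
\item The Fermat fourfold of degree $d$ carries an Ulrich bundle of rank $4$, and $2\le\uc(X_4)\le4$.
\end{enumerate}
\end{thmx}

The bundles in Theorem \ref{thm:A} are given by explicit matrices $\phi$ of linear forms whose $d$th powers are $f_3\cdot I$ and $f_4\cdot I$. Such matrices can be substituted into one another. This gives a bound in all dimensions in which the exponent of $d$ is about half of that in \eqref{eq:classical}.

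\begin{thmx}\label{thm:B}
For all $d\ge2$ and $m\ge1$ there is a square matrix $\phi$ of linear forms, of size $(4d)^{\lceil m/4\rceil}$, such that $\phi^d=f_m\cdot I$. Consequently
\[
\uc(X_m)\le4^{\lceil m/4\rceil}\,d^{\lceil m/4\rceil-1}.
\]
\end{thmx}

When $4$ divides $m$, Theorem \ref{thm:B} divides the bound \eqref{eq:classical} by $(d/4)^{m/4}$, which is an improvement for $d\ge5$. In Section \ref{section:34} we treat the two remaining degrees, where the construction can be made more economical.

\begin{thmx}\label{thm:C}
Assume that $d\in\{3,4\}$ and $\charac\kk\ne2$. Then $\uc(X_4)=2$, and for all $m\ge1$ there is an Ulrich bundle of rank $2^{\lceil m/4\rceil}d^{\lceil m/4\rceil-1}$ on $X_m$.
\end{thmx}

We do not determine $\uc(X_m)$ for $m\ge5$, nor $\uc(X_4)$ for $d\ge5$. The conjecture of Buchweitz, Greuel, and Schreyer \cite{BGS} predicts the lower bound $2^{\lfloor(m-1)/2\rfloor}$. For Ulrich bundles this is a theorem of Dhillon, Ramanathan, and Visscher \cite{DRV} when $d$ is even and $\charac\kk=0$; see also \cite{LRT}. Our method uses the special shape of $f_m$, and it does not decide whether Theorem \ref{thm:tensor} is sharp for a sum of products of independent variables, a question considered in \cite{BES,ST}.

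\subsection*{Notation}
We fix a primitive $d$th root of unity $\zeta\in\kk$ and put $\epsilon=(-1)^{d-1}=\prod_{j=0}^{d-1}\zeta^j$. We also fix $\lambda\in\kk$ with
\[
\lambda^2=\zeta\quad\text{and}\quad\lambda^d=\epsilon .
\]
For $d$ odd take $\lambda=\zeta^{(d+1)/2}$, and for $d$ even take either square root of $\zeta$. The adjugate of a $2\times2$ matrix $T$ is written $\adj T$, so that $T\adj T=(\det T)I$ and $T+\adj T=(\tr T)I$.

\section{Linear roots and branched covers}\label{section:roots}

Throughout, a \textit{graded ring} is a commutative graded $\kk$-algebra $R=\bigoplus_{i\ge0}R_i$ with $R_0=\kk$, generated by finitely many elements of degree one. A matrix over $R$ is \textit{linear} if its entries lie in $R_1$.

\begin{defi}
Let $R$ be a graded ring and $f\in R_d$. A \textit{linear root of $f$ of size $N$} is a linear $N\times N$ matrix $\phi$ over $R$, with $N\ge1$, such that $\phi^d=f\cdot I_N$.
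\end{defi}

Over a polynomial ring $S$, a linear root of $f$ is the same thing as a representation of the generalized Clifford algebra of $f$. The link with Ulrich bundles goes back to Van den Bergh \cite{VdB}. It is the graded form of the description of maximal Cohen--Macaulay modules over a branched cover by the action of $z$ on a free $S$-module; see \cite[Section 2]{LT}. We recall the direction that we need.

\begin{lem}\label{lem:dictionary}
If $f_m$ has a linear root of size $N$, then $X_m$ carries an Ulrich bundle of rank $N/d$.
\end{lem}

\begin{proof}
Let $S=\kk[x_0,\dots,x_m]$ and let $\phi$ be the root. Letting $z$ act by $\phi$ makes $M=S^N$ a graded module over $A=S[z]/(z^d-f_m)$. Since $M$ is free over $S$, it is a maximal Cohen--Macaulay $A$-module, so the associated sheaf $E$ on the smooth variety $X_m$ is locally free. The domain $A$ is free of rank $d$ over $S$, so $E$ has rank $N/d$. Finally, $M$ is the cokernel of the injective map $zI-\phi\colon S[z](-1)^N\to S[z]^N$, which gives \eqref{eq:ulrich}.
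\end{proof}

The entries of a linear root may be replaced by commuting matrices.

\begin{lem}\label{lem:substitution}
Let $R$ and $S$ be graded rings, and let $\rho\colon R\to\Mat_{N'}(S)$ be a homomorphism of $\kk$-algebras which sends $R_1$ to linear matrices. Suppose that $g\in R_d$ has a linear root of size $N$ and that $\rho(g)=f\cdot I_{N'}$. Then $f$ has a linear root of size $NN'$.
\end{lem}

\begin{proof}
Applying $\rho$ to each entry defines a ring homomorphism $\Mat_N(R)\to\Mat_{NN'}(S)$. It preserves linearity and sends $g\cdot I_N$ to $f\cdot I_{NN'}$.
\end{proof}

\begin{cor}\label{cor:iterate}
If $f_a$ has a linear root of size $N$, then $f_m$ has a linear root of size $N^{\lceil m/a\rceil}$ for every $m\ge1$.
\end{cor}

\begin{proof}
Suppose that $\psi$ is a linear root of $f_b$ of size $N'$. Define
\[
\rho\colon\kk[x_0,\dots,x_a]\longrightarrow\Mat_{N'}(\kk[x_0,\dots,x_{a+b}])
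\]
by $\rho(x_0)=\psi$ and $\rho(x_i)=x_{b+i}I$ for $1\le i\le a$. These matrices commute, so $\rho$ is well defined, and $\rho(f_a)=f_{a+b}\cdot I$. By Lemma \ref{lem:substitution}, $f_{a+b}$ has a linear root of size $NN'$. By induction, $f_{ka}$ has one of size $N^k$ for all $k\ge1$. Now take $k=\lceil m/a\rceil$ and set $x_i=0$ for $i>m$.
\end{proof}

We end this section with two standard identities for elements that commute up to a root of unity.

\begin{lem}\label{lem:binomial}
Let $\xi\in\kk$ be a primitive $d$th root of unity, and let $A,B$ be elements of an associative $\kk$-algebra with $AB=\xi BA$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:sum} $(A+B)^d=A^d+B^d$.
\item\label{item:product} If $P$ is a polynomial with central coefficients, then $(A\,P(B))^d=A^d\prod_{j=0}^{d-1}P(\xi^jB)$. In particular, $(AB)^d=\epsilon A^dB^d$.
\end{enumerate}
\end{lem}

\begin{proof}
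By the $q$-binomial theorem, the coefficient of $B^iA^{d-i}$ in $(A+B)^d$, for $0<i<d$, is
\[
\frac{(1-\xi^d)(1-\xi^{d-1})\cdots(1-\xi^{d-i+1})}{(1-\xi)(1-\xi^2)\cdots(1-\xi^i)}=0 .
\]
This proves \ref{item:sum}. For \ref{item:product}, move every factor $A$ to the left using $P(B)A=A\,P(\xi^{-1}B)$.
\end{proof}

\section{Fermat threefolds and fourfolds}\label{section:low}

We will find a linear root of a sum of five $d$th powers in the form of a periodic block tridiagonal matrix. Two of the five powers come from its diagonal blocks. The other three arise as the trace of the product of the blocks above the diagonal.

The first lemma accounts for the diagonal. It is a variant of the familiar cancellation for Chebyshev polynomials of elements of a quantum torus at a root of unity (compare \cite{BW}).

\begin{lem}\label{lem:three-term}
Let $\Lambda$ be an associative $\kk$-algebra and let $\alpha,p,q\in\Lambda$ be central. Suppose that $U,V,Z\in\Lambda$, that $U$ is invertible, and that
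\[
Z^d=1,\qquad UZ=\zeta ZU,\qquad UV=\alpha Z+\zeta pq\,Z^2 .
\]
Then
\[
\bigl(U+V+(p+q)Z\bigr)^d=U^d+V^d+p^d+q^d .
\]
\end{lem}

\begin{proof}
Put $W=U^{-1}Z$. Then $UW=Z$ and $WU=\zeta^{-1}Z$, so $UW=\zeta WU$. By Lemma \ref{lem:binomial}\ref{item:product},
\begin{equation}\label{eq:UW}
\epsilon\,U^dW^d=Z^d=1 .
\end{equation}
Since $\zeta Z^2=U^2W^2$, the hypothesis on $UV$ gives
\[
V=pq\,UW^2+\alpha W
\quad\text{and}\quad
U+V+(p+q)Z=U(1+pW)(1+qW)+\alpha W .
\]
Both elements have the form $U\,P(W)+\alpha W$ for a polynomial $P$ with central coefficients. For any such $P$, the elements $A=U\,P(W)$ and $B=\alpha W$ satisfy $AB=\zeta BA$. Hence Lemma \ref{lem:binomial} gives
\[
\bigl(U\,P(W)+\alpha W\bigr)^d=U^d\prod_{j=0}^{d-1}P(\zeta^jW)+\alpha^dW^d .
\]
Taking $P(t)=pq\,t^2$, we find
\begin{equation}\label{eq:Vd}
V^d=(pq)^dU^dW^{2d}+\alpha^dW^d .
\end{equation}
Now take $P(t)=(1+pt)(1+qt)$. Since $\prod_j(1+\zeta^jt)=1+\epsilon t^d$, we obtain
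\[
\begin{split}
\bigl(U+V+(p+q)Z\bigr)^d&=U^d(1+\epsilon p^dW^d)(1+\epsilon q^dW^d)+\alpha^dW^d\\
&=U^d+(p^d+q^d)\,\epsilon\,U^dW^d+(pq)^dU^dW^{2d}+\alpha^dW^d .
\end{split}
\]
The result follows from \eqref{eq:UW} and \eqref{eq:Vd}.
\end{proof}

In our application neither $U^d$ nor $V^d$ need be a scalar matrix. Their sum will be scalar, because it is made up of blocks of the form $M+\adj M$ with $M$ of size two.

\begin{prop}\label{prop:trace-root}
Let $R$ be a graded domain, let $p,q\in R_1$, and let $n\in R_2$. Suppose that $T_0,\dots,T_{d-1}$ are linear $2\times2$ matrices over $R$ such that
\[
\det T_j=n+\lambda\zeta^jpq\ne0\qquad\text{for }0\le j\le d-1 .
\]
Then $\tr(T_0T_1\cdots T_{d-1})+p^d+q^d$ has a linear root of size $2d$.
\end{prop}

\begin{proof}
Read the indices in $\Z/d\Z$, and let $F=\bigoplus_jF_j$ with $F_j=R^2$. Define endomorphisms $U$, $U'$, and $Z$ of $F$ by
\[
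U|_{F_{j+1}}=T_j\colon F_{j+1}\to F_j,\qquad
U'|_{F_j}=\adj T_j\colon F_j\to F_{j+1},\qquad
Z|_{F_j}=\zeta^j .
\]
Checking on each summand, we have
\[
Z^d=1,\qquad UZ=\zeta ZU,\qquad U'Z=\zeta^{-1}ZU',\qquad UU'=n+\lambda pq\,Z .
\]
Set $V=\lambda U'Z$. As $\lambda^2=\zeta$, we get $UV=\lambda nZ+\zeta pq\,Z^2$. By Lemma \ref{lem:binomial}\ref{item:product},
\[
V^d=\lambda^d\epsilon\,(U')^dZ^d=(U')^d .
\]

The endomorphism $\phi=U+V+(p+q)Z$ is given by a linear matrix of size $2d$. Since each $\det T_j$ is non-zero, $U$ is invertible over the fraction field $K$ of $R$. Lemma \ref{lem:three-term}, applied in $\Mat_{2d}(K)$ with $\alpha=\lambda n$, shows that
\[
\phi^d=U^d+(U')^d+(p^d+q^d)I .
\]
Both $U^d$ and $(U')^d$ preserve $F_j$. On this summand $U^d$ acts by $M_j=T_jT_{j+1}\cdots T_{j+d-1}$, while $(U')^d$ acts by
\[
(\adj T_{j+d-1})\cdots(\adj T_{j+1})(\adj T_j)=\adj M_j .
\]
Their sum is $(\tr M_j)I$. The trace is invariant under cyclic permutation of the factors, so $\tr M_j=\tr M_0$ for all $j$. Thus $\phi^d=(\tr M_0+p^d+q^d)I$.
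\end{proof}

It remains to choose the $T_j$ so that the trace is a sum of three powers. For this we multiply the values of a pencil of matrices over an orbit of the $d$th roots of unity. Such products of $2\times2$ matrices are a standard device in work on the chiral Potts model \cite{BS,Tarasov}; we need only the following elementary fact.

\begin{lem}\label{lem:pencil}
Let $L_0$ and $L_1$ be square matrices of the same size over a commutative $\kk$-algebra, and put $T_j=L_0+\lambda\zeta^jL_1$. Then
\[
\tr(T_0T_1\cdots T_{d-1})=\tr(L_0^d)+\tr(L_1^d).
\]
\end{lem}

\begin{proof}
The polynomial
\[
\Theta(t)=\tr\bigl((L_0+tL_1)(L_0+\zeta tL_1)\cdots(L_0+\zeta^{d-1}tL_1)\bigr)
\]
has degree at most $d$. Replacing $t$ by $\zeta t$ permutes the factors cyclically, so $\Theta(\zeta t)=\Theta(t)$. Hence the coefficient of $t^i$ vanishes for $0<i<d$, and $\Theta(t)=\tr(L_0^d)+\epsilon t^d\tr(L_1^d)$. Now put $t=\lambda$ and use $\epsilon\lambda^d=1$.
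\end{proof}

\begin{thm}\label{thm:roots}
For every $d\ge2$, the form $f_3$ has a linear root of size $2d$, and the form $f_4$ has a linear root of size $4d$.
\end{thm}

\begin{proof}
Consider the graded domain
\[
R=\kk[x,y,u,p,q,b,c]/(bc-uy+pq)
\]
and the matrices
\[
L_0=\begin{pmatrix}x&0\\c&y\end{pmatrix},\qquad
L_1=\begin{pmatrix}u&b\\0&0\end{pmatrix},\qquad
T_j=L_0+\lambda\zeta^jL_1 .
\]
In $R$ we have
\[
\det T_j=xy+\lambda\zeta^j(uy-bc)=xy+\lambda\zeta^jpq\ne0 .
\]
The matrices $L_0$ and $L_1$ are triangular, so Lemma \ref{lem:pencil} gives $\tr(T_0\cdots T_{d-1})=x^d+y^d+u^d$. By Proposition \ref{prop:trace-root}, with $n=xy$, the element
\[
g=x^d+y^d+u^d+p^d+q^d
\]
has a linear root of size $2d$ over $R$.

The root involves $b$ and $c$, but $g$ does not. We remove these two variables in two ways, using Lemma \ref{lem:substitution}.

First, let $\rho\colon R\to\kk[x,y,u,p]$ fix $x,y,u,p$ and send $q\mapsto0$, $b\mapsto y$, and $c\mapsto u$. This respects the relation defining $R$. It follows that $x^d+y^d+u^d+p^d$ has a linear root of size $2d$.

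Second, let $S=\kk[x,y,u,p,q]$, and let $\rho\colon R\to\Mat_2(S)$ send $x,y,u,p,q$ to the corresponding scalar matrices and
\[
b\longmapsto\begin{pmatrix}u&p\\q&y\end{pmatrix},\qquad
c\longmapsto\begin{pmatrix}y&-p\\-q&u\end{pmatrix}.
\]
The product of these two matrices, in either order, is $(uy-pq)I$. So $\rho$ is a well-defined homomorphism, and $x^d+y^d+u^d+p^d+q^d\in S$ has a linear root of size $4d$.
\end{proof}

We can now prove the first two theorems of the Introduction. We use the following result of Beauville \cite[Theorem B and Corollary 2.4]{Beauville}: if $\charac\kk\ne2$ and a smooth hypersurface $X$ of degree $d$ carries an Ulrich bundle of rank two with determinant $\mc O_X(d-1)$, then $X$ is defined by the Pfaffian of a skew-symmetric $2d\times2d$ matrix of linear forms.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:roots} and Lemma \ref{lem:dictionary}, there are Ulrich bundles of rank $2$ on $X_3$ and of rank $4$ on $X_4$.

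Let $m\ge3$ and let $E$ be an Ulrich bundle of rank $r$ on $X_m$. Comparing first Chern classes on $\PP^{m+1}$ in \eqref{eq:ulrich} gives $N=rd$. The same sequence then shows that $h^0(E)=rd$ and $h^0(E(-1))=0$. By the Grothendieck--Lefschetz theorem, $\Pic X_m$ is generated by $\mc O(1)$. A line bundle $\mc O(t)$ with $h^0(\mc O(t-1))=0$ has $t\le0$, and hence $h^0(\mc O(t))\le1<d$. Therefore $r\ge2$, which proves the assertions about $\uc(X_3)$ and $\uc(X_4)$.

Next, write $\det E=\mc O(e)$ and let $C$ be a smooth plane section of $X_m$. The restriction of \eqref{eq:ulrich} to the plane is exact, and it shows that $\chi(E|_C(-1))=0$. Since $C$ has genus $\binom{d-1}{2}$, Riemann--Roch gives
\begin{equation}\label{eq:c1}
e=r(d-1)/2 .
\end{equation}
For $r=2$ this says that $\det E=\mc O(d-1)$. Beauville's theorem now shows that $X_3$ is a linear Pfaffian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
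Apply Corollary \ref{cor:iterate}, with $a=4$ and $N=4d$, to the root of $f_4$ from Theorem \ref{thm:roots}. The bound on $\uc(X_m)$ follows from Lemma \ref{lem:dictionary}.
\end{proof}

For even $d$ we obtain all the ranks that occur on the threefold.

\begin{cor}
If $d$ is even, then $X_3$ carries an Ulrich bundle of rank $r\ge1$ if and only if $r$ is even.
\end{cor}

\begin{proof}
The rank must be even by \eqref{eq:c1}. Direct sums of the bundle of Theorem \ref{thm:A} give every even rank.
\end{proof}

\begin{example}
Let $d=3$, so that $\lambda=\zeta^2$. The root of $x^3+y^3+u^3+p^3$ constructed above is the $6\times6$ matrix
\[
\phi=\begin{pmatrix}
pI&T_0&\zeta\adj T_2\\
\zeta^2\adj T_0&\zeta pI&T_1\\
T_2&\adj T_1&\zeta^2pI
\end{pmatrix},
\qquad\text{where}\quad
T_j=\begin{pmatrix}x+\zeta^{j+2}u&\zeta^{j+2}y\\u&y\end{pmatrix}.
\]
The classical root of this form has size $9$. In degree $d$ the two sizes are $2d$ and $d^2$.
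\end{example}

\section{Cubics and quartics}\label{section:34}

In this section we assume that $\charac\kk\ne2$ and $d\in\{3,4\}$. We use Proposition \ref{prop:trace-root} with $q=0$, so that the $T_j$ must have a common determinant. In these two degrees the trace of their product can be a sum of four powers. Let $S=\kk[x,y,u,v]$ and put
\[
Q=\begin{pmatrix}x&u\\v&y\end{pmatrix},\qquad n=\det Q=xy-uv .
\]

\begin{lem}\label{lem:quartic}
Let $d=4$. There are linear $2\times2$ matrices $T_0,\dots,T_3$ over $S$, each of determinant $n$, such that $\tr(T_0T_1T_2T_3)=x^4+y^4+u^4+v^4$.
\end{lem}

\begin{proof}
Here $\zeta^2=-1$. Let $h=\diag(\lambda^{-1},\lambda)$ and set
\[
T_0=Qh,\qquad T_1=Q^{\mathsf T}h,\qquad T_2=Qh^{-1},\qquad T_3=Q^{\mathsf T}h^{-1}.
\]
Each has determinant $n$. Since $h=\lambda^{-1}\diag(1,\zeta)$ and $h^{-1}=\lambda\diag(1,-\zeta)$, their product is $P_+\,hP_-h^{-1}$, where
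\[
P_\pm=Q\diag(1,\pm\zeta)\,Q^{\mathsf T}
=\begin{pmatrix}x^2\pm\zeta u^2&xv\pm\zeta uy\\xv\pm\zeta uy&v^2\pm\zeta y^2\end{pmatrix}.
\]
Conjugation by $h$ fixes the diagonal of $P_-$ and multiplies its two off-diagonal entries by $-\zeta$ and $\zeta$. As $P_+$ and $P_-$ are symmetric, the off-diagonal contributions to the trace cancel. What remains is
\[
(x^2+\zeta u^2)(x^2-\zeta u^2)+(v^2+\zeta y^2)(v^2-\zeta y^2)=x^4+u^4+v^4+y^4 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cubic}
Let $d=3$. There are linear $2\times2$ matrices $T_0,T_1,T_2$ over $S$, each of determinant $n$, such that $\tr(T_0T_1T_2)$ is the sum of the cubes of four linearly independent linear forms.
\end{lem}

\begin{proof}
Set
\[
h=\begin{pmatrix}3&8\\1&3\end{pmatrix},\qquad
T_0=Qh,\qquad T_1=Q,\qquad
T_2=\begin{pmatrix}y&\zeta u\\\zeta^2v&x\end{pmatrix}.
\]
Since $\det h=1$, each $T_j$ has determinant $n$. The Cayley--Hamilton theorem for $Qh$ gives $QhQ=\tr(Qh)\,Q-n\,h^{-1}$. Hence $g=\tr(T_0T_1T_2)$ is
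\[
\begin{split}
g&=\tr(Qh)\tr(QT_2)-n\tr(h^{-1}T_2)\\
&=(3x+3y+u+8v)(2xy-uv)-(xy-uv)(3x+3y-\zeta u-8\zeta^2v)\\
&=3xy(x+y+s)+\zeta uv(\zeta u+8v),
\end{split}
\]
where the linear form $s$ is defined by $3s=(1-\zeta^2)u+8(1-\zeta)v$.

We rewrite each of the two summands. For the first, direct expansion gives
\[
24xy(x+y+s)=(s+2x+2y)^3-(s+2x)^3-(s+2y)^3+s^3 .
\]
For the second, note that $(1-\zeta)s-u=-8\zeta v$ and $(1-\zeta^2)s-u=\zeta u+8v$. Therefore
\[
(s-u)^3-s^3=\prod_{j=0}^{2}(s-u-\zeta^js)=8\zeta uv(\zeta u+8v).
\]
Adding the last two displays, we obtain
\[
8g=(s+2x+2y)^3-(s+2x)^3-(s+2y)^3+(s-u)^3 .
\]
The four linear forms on the right span the same space as $x,y,s,u$. This is all of $S_1$, because the coefficient of $v$ in $s$ is non-zero. Multiplying them by $\pm\frac12$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Proposition \ref{prop:trace-root} over $S[p]$, with $q=0$, to the matrices of Lemma \ref{lem:quartic} or Lemma \ref{lem:cubic}. After a linear change of variables, this gives a linear root of $f_4$ of size $2d$. By Corollary \ref{cor:iterate} and Lemma \ref{lem:dictionary}, $X_m$ carries an Ulrich bundle of rank $(2d)^{\lceil m/4\rceil}/d$. For $m=4$ this rank is $2$, and rank one was excluded in the proof of Theorem \ref{thm:A}.
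\end{proof}

\begin{remark}
Pfaffian cubic fourfolds have a large literature (see \cite[Section 9]{Beauville}), and we claim no novelty for the single case $d=3$, $m=4$ of Theorem \ref{thm:C}. In higher dimensions, the power of $3$ in Theorem \ref{thm:C} cannot be lowered. Indeed, by \cite[Corollary 3.5]{DRV}, the rank of every Ulrich bundle on a smooth cubic of dimension $m$ in characteristic zero is divisible by $3^{\lfloor(m-1)/4\rfloor}=3^{\lceil m/4\rceil-1}$.
\end{remark}

\end{document}
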